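\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbb #1}}
\newcommand{\sn}{{}^{+}\!\mc A}
\newcommand{\Adet}{\mc A^{\mathrm{det}}}
\newcommand{\deto}{\det\nolimits_1}
\renewcommand{\d}{\operatorname{d}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tord}{tord}
\DeclareMathOperator{\dd}{dd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The Dieudonn\'e determinant and seminormality}
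\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Dieudonn\'e determinants of matrix pseudodifferential operators over a differential domain $\mc A\supset\mb Q$ belong to the seminormalization of $\mc A$, and that they generate it whenever the derivatives generate the unit ideal of $\mc A$. We also prove that the determinant of a matrix of degeneracy degree $r\geq1$ is a root of a monic polynomial over $\mc A$ of degree $\binom{r+1}2$. For invertible matrices we find the optimal degree, which is $\binom r2+1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mc A$ be a differential domain of characteristic zero, with derivation $\partial$ and field of fractions $\mc K$. A square matrix $A$ of pseudodifferential operators over $\mc A$ has a Dieudonn\'e determinant $(\deto A)\lambda^{\d(A)}$ (the definitions are recalled in Section \ref{sec:2}). It is computed by Gauss elimination, so a priori $\deto A$ is only an element of $\mc K$. We ask how far from $\mc A$ this element can be.

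For holomorphic coefficients $\deto A$ is holomorphic, by the work of Sato and Kashiwara \cite{SK75} and Miyake \cite{Miy83}. Carpentier, De Sole and Kac \cite[Thm.~4.9]{CDSK12} showed that in general $\deto A$ belongs to the integral closure $\bar{\mc A}$ of $\mc A$ in $\mc K$. They found a matrix of degeneracy degree $\dd(A)=2$ with $\deto A\notin\mc A$, and conjectured that $\deto A\in\mc A$ if $\dd(A)=1$. The conjecture was proved by Stubis \cite{Stu14}. To our knowledge these are the strongest results available for a general domain.

We show that $\bar{\mc A}$ can be replaced by the weak normalization of $\mc A$ (Theorem \ref{thm:main}(a)). If $\mb Q\subset\mc A$, this is the seminormalization $\sn$, the ring obtained from $\mc A$ by repeatedly adjoining elements whose square and cube are already present. Without the assumption $\mb Q\subset\mc A$ the determinant may lie outside $\sn$ (Example \ref{ex:char2}).

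The result has a converse. Let $\mb Q\subset\mc A$, let $\Adet$ be the ring generated by all the elements $\deto A$, and let $\mc J$ be the ideal of $\sn$ generated by $\partial\mc A$. Then (Theorem \ref{thm:ring})
$$
\mc A+\partial(\sn)+\mc J\ \subset\ \Adet\ \subset\ \mc A+\sqrt{\mc J}\,.
$$
In particular $\Adet=\sn$ if the derivatives generate the unit ideal, for instance if $x'=1$ for some $x\in\mc A$. Thus, for a domain $R\supset\mb Q$, all determinants of matrices over the Weyl algebra $R[x][\partial]$ have their coefficient in $R[x]$ if and only if $R$ is seminormal. This holds for a nodal cubic and fails for a cuspidal one. It is an analogue of the theorem of Traverso \cite{Tra70} and Swan \cite{Swa80} on the Picard group of $R[x]$.

The method is effective. If $\dd(A)=r\geq1$, it gives an explicit monic equation for $\deto A$ of degree $\binom{r+1}2$ (Theorem \ref{thm:main}(b)); the case $r=1$ is the theorem of Stubis. It also shows that $A$ is invertible over $\mc A((\partial^{-1}))$ if and only if $\deto A$ is invertible in $\bar{\mc A}$ (Theorem \ref{thm:inv}), which was known for integrally closed $\mc A$ \cite[Thm.~4.16]{CDSK12}. For invertible matrices the degree drops to $\binom r2+1$, and this is optimal for every $r$ (Theorems \ref{thm:main}(c) and \ref{thm:sharp}). So the optimal degree for arbitrary matrices is $r^2/2+O(r)$. We do not determine its exact value for $r\geq3$ (see Conjecture \ref{conj}), nor the ring $\Adet$ when the two bounds displayed above differ.

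The main tool is an identity $s_n=(\deto A)^nE(n)$, where $s_n\in\mc A$ is a coefficient of an ordinary determinant and $E$ is a polynomial with $E(0)=1$ (Theorem \ref{thm:key}). It is modelled on the Szeg\H o--Widom theorem on block Toeplitz determinants \cite{Wid76}. Ranks of matrices of the kind we use were employed by Oki \cite{Oki19} to compute $\d(A)$. Sequences of the form $c^nE(n)$ are the systems of subintegrality of Reid, Roberts and Singh \cite{RS93,RRS96}. Our proof of the converse is a non-commutative version of the construction of invertible modules from exponentials in \cite{RS93}. We do not use the integrality theorem of \cite{CDSK12}, and we avoid the valuation rings in its proof, which need not be stable under $\partial$.

\section{Matrix pseudodifferential operators and their truncations}
\label{sec:2}

Throughout, $\mc A$, $\bar{\mc A}$ and $\mc K$ are as in the introduction. We put $z=\partial^{-1}$ and always write coefficients to the left of the powers of $\partial$. For a matrix $X$ over the skewfield $\mc K((z))$ we have
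\begin{equation}\label{eq:conj}
\partial^nX\partial^{-n}=\sum_{k\geq0}\binom nkX^{(k)}z^k\,,\qquad n\in\mb Z\,,
\end{equation}
where $X^{(k)}$ is obtained by differentiating all coefficients $k$ times.

The Dieudonn\'e determinant $\det A=(\deto A)\lambda^{\d(A)}$ of $A\in\Mat_{\ell\times\ell}\mc K((z))$ has the following properties (see \cite{Die43} and \cite[Sec.~4]{CDSK12}). It is multiplicative, it changes sign when two rows are exchanged, and it is zero (with $\d(A)=-\infty$) exactly when $A$ is not invertible. For a triangular matrix, $\deto A$ is the product of the leading coefficients of the diagonal entries and $\d(A)$ is the sum of their orders. If $U\in GL_\ell(\mc K[[z]])$ has constant term $U_0$, then $\det U=\det U_0$. Reducing the block matrix $\left(\begin{smallmatrix}1&X\\-Y&1\end{smallmatrix}\right)$ in two ways, we get for rectangular $X,Y$
\begin{equation}\label{eq:sylv}
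\det(1+XY)=\det(1+YX)\,.
\end{equation}

Let $\det A\neq0$. The \emph{total order} and the \emph{degeneracy degree} of $A$ are
$$
\tord(A)=\max_{\sigma\in S_\ell}\sum_i\ord A_{i,\sigma(i)}\,,\qquad \dd(A)=\tord(A)-\d(A)\,.
$$
By Hufford's theorem (\cite{Huf65}, \cite[Thm.~4.7]{CDSK12}) there are integers $N_j,h_i$ with $\ord A_{ij}\leq N_j-h_i$ and $\sum_i(N_i-h_i)=\tord(A)$. Suppose that $A$ has coefficients in $\mc A$, and let $r=\dd(A)$. Replacing $A$ by $\diag(\partial^{h_i})\,A\,\diag(\partial^{-N_j})$, we obtain
\begin{equation}\label{eq:norm}
A\in\Mat_{\ell\times\ell}\mc A[[z]]\,,\qquad \d(A)=-r\,.
\end{equation}
This changes neither $\deto A$ nor the invertibility of $A$ over $\mc A((z))$.

\begin{lemma}\label{lem:smith}
Every $A\in\Mat_{\ell\times\ell}\mc K[[z]]$ can be written as $A=UDV$, where $U,V\in GL_\ell(\mc K[[z]])$, $D=\diag(z^{\mu_1},\dots,z^{\mu_\ell})$, $0\leq\mu_\alpha\leq\infty$, and $z^\infty=0$. If $\det A\neq0$, then $\d(A)=-\sum\mu_\alpha$ and $\deto A=\det U_0\det V_0$.
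\end{lemma}
\begin{proof}
Move an entry of maximal order to the upper left corner. It divides all entries on either side in $\mc K[[z]]$, so we can clear its row and column. If it is non-zero, it is a unit times a power of $z$. Now use induction on $\ell$. The last assertion follows from multiplicativity.
\end{proof}

Let $e_1,\dots,e_\ell$ be the standard row vectors. For a row vector $x\in\mc K((z))^\ell$, let $x_+$ be the sum of its terms with strictly positive powers of $\partial$. For $n\geq1$ consider the left $\mc K$-vector space with basis $\partial^je_\alpha$, where $1\leq j\leq n$ and $1\leq\alpha\leq\ell$. A matrix $X\in\Mat_{\ell\times\ell}\mc K[[z]]$ defines two $\mc K$-linear endomorphisms of this space,
$$
T_n(X):\ x\mapsto(xX)_+\,,\qquad
H_n(X):\ x\mapsto\big((xX-(xX)_+)\,\partial^n\big)_+\,.
$$
We view them as $n\ell\times n\ell$ matrices acting on the right. Their entries are integer linear combinations of the coefficients of $X$ and their derivatives. Since $\mc K[[z]]^\ell$ is stable under right multiplication by such matrices, $T_n(XY)=T_n(X)T_n(Y)$. The matrix $T_n(X)$ is block triangular, and all its diagonal blocks equal the constant term $X_0$. In the notation of Lemma \ref{lem:smith} we therefore have
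\begin{equation}\label{eq:rank}
\rk T_n(A)=\rk T_n(D)=n\ell-\sum_\alpha\min(\mu_\alpha,n)\,.
\end{equation}

\begin{definition}
For $A$ as in \eqref{eq:norm} and $n\geq1$, let $s_n=s_n(A)\in\mc A$ be the coefficient of $w^r$ in the polynomial
$$
(-1)^{(n-1)r}\det\big(T_n(A)+wH_n(A)\big)\in\mc A[w]\,.
$$
\end{definition}

By the Laplace expansion, $s_n$ is an $\mc A$-linear combination of the minors of size $n\ell-r$ of $T_n(A)$.

\begin{theorem}\label{thm:key}
Let $A$ be as in \eqref{eq:norm}, let $c=\deto A$, and let $\mu_\alpha$ be as in Lemma \ref{lem:smith}. There is a polynomial $E$ with coefficients in $\mc K$ such that $E(0)=1$, $\deg E\leq\sum_\alpha\binom{\mu_\alpha}2\leq\binom r2$, and
$$
s_n=c^nE(n)\qquad\text{for all } n\geq\max(1,\mu_1,\dots,\mu_\ell)\,.
$$
\end{theorem}
\begin{proof}
Put $\widetilde H=T_n(U^{-1})H_n(A)T_n(V^{-1})$. Since $\det T_n(U)\det T_n(V)=c^n$, we have
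$$
\det\big(T_n(A)+wH_n(A)\big)=c^n\det\big(T_n(D)+w\widetilde H\big)\,.
$$
Let $\Gamma=\{(\alpha,a)\mid 0\leq a<\mu_\alpha\}$, a set with $r$ elements. The zero rows of $T_n(D)$ correspond to the vectors $\partial^{\mu_\alpha-a}e_\alpha$ with $(\alpha,a)\in\Gamma$, and its zero columns to the vectors $\partial^{n-b}e_\beta$ with $(\beta,b)\in\Gamma$. Deleting them leaves a permutation matrix. Hence the coefficient of $w^r$ in $\det(T_n(D)+w\widetilde H)$ is $\pm\det B(n)$, where $B(n)$ is the $\Gamma\times\Gamma$ submatrix of $\widetilde H$ in these rows and columns, and the sign does not depend on $\widetilde H$.

To find the sign, replace $\widetilde H$ by $H_n(D)$. The submatrix becomes the identity, and $T_n(D)+H_n(D)$ permutes the basis by sending $\partial^je_\alpha$ to $\partial^ie_\alpha$ with $i\equiv j-\mu_\alpha\pmod n$. This permutation has sign $(-1)^{(n-1)r}$. Thus $s_n=c^n\det B(n)$.

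We now compute $B(n)$. For $(\alpha,a)\in\Gamma$ let
$$
x_{\alpha a}=(\partial^{\mu_\alpha-a}e_\alpha U^{-1})_+\,,\qquad y_{\alpha a}=x_{\alpha a}A\,.
$$
These vectors do not depend on $n$. We have $x_{\alpha a}U=\partial^{\mu_\alpha-a}e_\alpha+\xi$ for some $\xi\in\mc K[[z]]^\ell$, so
\begin{equation}\label{eq:y}
y_{\alpha a}=(z^ae_\alpha+\xi D)V\in\mc K[[z]]^\ell\,.
\end{equation}
Therefore $\widetilde H$ sends $\partial^{\mu_\alpha-a}e_\alpha$ to $(y_{\alpha a}\partial^nV^{-1})_+$, and
\begin{equation}\label{eq:B}
B(n)_{(\alpha,a),(\beta,b)}=\text{the coefficient of } z^be_\beta\text{ in } y_{\alpha a}\,\partial^nV^{-1}\partial^{-n}\,.
\end{equation}
The right-hand side makes sense for all $n\in\mb Z$, and by \eqref{eq:conj} it is a polynomial in $n$ of degree at most $b$. So $E(n)=\det B(n)$ is a polynomial of degree at most $\sum_{(\beta,b)\in\Gamma}b=\sum_\beta\binom{\mu_\beta}2$. For $n=0$, by \eqref{eq:y}, the entry \eqref{eq:B} is the coefficient of $z^be_\beta$ in $z^ae_\alpha+\xi D$. The term $\xi D$ does not contribute, because $b<\mu_\beta$. Hence $B(0)$ is the identity matrix and $E(0)=1$.
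\end{proof}

\begin{corollary}\label{cor:eq}
Let $p=\binom r2$ and $m\geq\max(1,r)$. There are integers $\kappa_0,\dots,\kappa_p$, depending only on $m$ and $p$, such that
\begin{gather}
c^{m+p}=\sum_{k=0}^p\kappa_k\,s_{m+k}\,c^{p-k}\,,\label{eq:I}\\
\sum_{k=0}^{p+1}(-1)^k\binom{p+1}k s_{n+k}\,c^{p+1-k}=0\qquad\text{for all } n\geq m\,.\label{eq:II}
\end{gather}
\end{corollary}
\begin{proof}
Let $(\Delta E)(n)=E(n+1)-E(n)$. Newton's interpolation formula gives
$$
1=E(0)=\sum_{j=0}^p\binom{-m}j(\Delta^jE)(m)=\sum_{k=0}^p\kappa_kE(m+k)\,.
$$
Multiplying by $c^{m+p}$ we get \eqref{eq:I}. Multiplying the identity $(\Delta^{p+1}E)(n)=0$ by $c^{n+p+1}$ we get \eqref{eq:II}.
\end{proof}

\section{Equations for the Dieudonn\'e determinant}
\label{sec:3}

The terminology in part (a) of the next theorem is recalled in the Appendix.

\begin{theorem}\label{thm:main}
Let $A\in\Mat_{\ell\times\ell}\mc A((\partial^{-1}))$ have $c=\deto A\neq0$, and let $r=\dd(A)$.
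\begin{enumerate}[(a)]
\item The extension $\mc A\subset\mc A[c]$ is weakly subintegral. In particular, if $\mb Q\subset\mc A$, then $c\in\sn$.
\item If $r\geq1$, then $c$ is a root of a monic polynomial over $\mc A$ of degree $\binom{r+1}2$. If $r=2$, degree $2$ suffices.
\item If $c$ is invertible in $\bar{\mc A}$, then $c$ is a root of a monic polynomial over $\mc A$ of degree $\binom r2+1$.
\end{enumerate}
\end{theorem}

We need two lemmas, the second only for the case $r=2$.

\begin{lemma}\label{lem:unique}
Let $(s_n)_{n\geq m}$ be any sequence in a field $\Omega$. Then at most one $c\in\Omega$ satisfies \eqref{eq:I} and \eqref{eq:II}.
\end{lemma}
\begin{proof}
If the sequence is zero, then $c=0$ by \eqref{eq:I}. Equation \eqref{eq:II} says that the sequence is annihilated by $(\tau-c)^{p+1}$, where $\tau$ is the shift operator. For distinct values of $c$ these polynomials in $\tau$ are coprime, so they cannot both annihilate a non-zero sequence.
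\end{proof}

\begin{lemma}\label{lem:two}
In Theorem \ref{thm:key}, if $r=2$, then $cE(1)\in\mc A$.
\end{lemma}
\begin{proof}
If all $\mu_\alpha\leq1$, then $cE(1)=s_1$. Otherwise we may assume that $D=\diag(z^2,1,\dots,1)$. Write $\partial A\partial^{-1}=\sum_kM_kz^k$, let $f=e_1U_0^{-1}$, and let $g=g_0+g_1z+\cdots$ be the first column of $\partial V^{-1}\partial^{-1}$. We have $fM_0=0$. The column $\partial A\partial^{-1}g$ has order at most $-2$, so
$$
M_0g_0=0\,,\qquad M_0g_1+M_1g_0=0\,.
$$
The column of $B(n)$ with index $(1,0)$ does not depend on $n$, and $B(0)=1$. Hence $E(1)=B(1)_{(1,1),(1,1)}$. Since $y_{11}=f\partial A=fM_1+fM_2z+\cdots$, formula \eqref{eq:B} gives $E(1)=f(M_1g_1+M_2g_0)$.

Now let $t$ be a commuting variable and $M(t)=\sum_kM_kt^k$. Let $G(t)$ be the matrix $V_0^{-1}$ with its first column $g_0$ replaced by $g_0+g_1t$. The matrix $U_0^{-1}M(t)G(t)$ equals $\diag(0,1,\dots,1)$ at $t=0$, its first column is divisible by $t^2$, and its upper left entry is $E(1)t^2+\cdots$. Therefore $\det M(t)=cE(1)t^2+\cdots$, and this series lies in $\mc A[[t]]$.
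\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume \eqref{eq:norm}. Take $m=\max(1,r)$. By \eqref{eq:I}, $c$ is integral over $\mc A$. By Lemma \ref{lem:unique}, a homomorphism from $\mc A[c]$ to a field is determined by its restriction to $\mc A$. This proves (a).

For $r\geq1$, equation \eqref{eq:I} has degree $r+\binom r2=\binom{r+1}2$. For $r=2$ we have $\deg E\leq1$, so $1-2E(1)+E(2)=0$. Hence $c^2-2\sigma c+s_2=0$, where $\sigma=cE(1)\in\mc A$ by Lemma \ref{lem:two}. This proves (b).

If $c$ is invertible in $\bar{\mc A}$, then by \eqref{eq:I} the elements $s_m,\dots,s_{m+p}$ generate the unit ideal of $\bar{\mc A}$. By the lying-over theorem they generate the unit ideal of $\mc A$, say $\sum a_ns_n=1$. The equation \eqref{eq:II} has degree $p+1$ in $c$ and leading coefficient $s_n$. The linear combination of these equations with coefficients $a_n$ is monic, which proves (c).
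\end{proof}

The matrices in part (c) are exactly the invertible ones.

\begin{theorem}\label{thm:inv}
A matrix $A$ is invertible in $\Mat_{\ell\times\ell}\mc A((\partial^{-1}))$ if and only if it belongs to this ring and $\deto A$ is invertible in $\bar{\mc A}$.
\end{theorem}
\begin{proof}
If $A$ is invertible, then $\deto A$ and $\deto A^{-1}$ lie in $\bar{\mc A}$ and their product is $1$.

Conversely, let $\deto A$ be invertible in $\bar{\mc A}$, and assume \eqref{eq:norm}. Let $\mathfrak m$ be a maximal ideal of $\mc A$. The localization $\mc A_{\mathfrak m}$ is a differential subring of $\mc K$. As in the previous proof, \eqref{eq:I} with $m=r+1$ shows that $s_n\notin\mathfrak m$ for some $n>r$. So some minor of $T_n(A)$ of size $n\ell-r$ is invertible in $\mc A_{\mathfrak m}$, and by \eqref{eq:rank} this size is the rank. By Cramer's rule, every vector with entries in $\mc A_{\mathfrak m}$ which lies in the $\mc K$-span of the rows of $T_n(A)$ lies in their $\mc A_{\mathfrak m}$-span.

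The matrix $A^{-1}=V^{-1}D^{-1}U^{-1}$ has order at most $r$, and $T_n(A)$ sends $(\partial^{n-r}e_\alpha A^{-1})_+$ to $\partial^{n-r}e_\alpha$. It follows that there is $X\in\Mat_{\ell\times\ell}\mc A_{\mathfrak m}[\partial]$ such that $XA-\partial^{n-r}$ has order at most $0$. Then $z^{n-r}XA$ is a matrix over $\mc A_{\mathfrak m}[[z]]$ with constant term $1$, so it is invertible over this ring. Hence all coefficients of $A^{-1}$ lie in $\mc A_{\mathfrak m}$. Finally, $\bigcap_{\mathfrak m}\mc A_{\mathfrak m}=\mc A$.
\end{proof}

\begin{theorem}\label{thm:sharp}
For every $r\geq2$ there are a differential domain $\mc A\supset\mb Q$ and a first order matrix $A\in\Mat_{r\times r}\mc A[\partial]$ with $\dd(A)=r$, such that $\deto A$ is invertible in $\bar{\mc A}$ and satisfies no monic equation over $\mc A$ of degree less than $\binom r2+1$.
\end{theorem}
\begin{proof}
Let $p=\binom r2$ and $\mc P=\mb Q[x_1,\dots,x_r]$. Let $\mc I\subset\mc P$ be the ideal generated by the symmetric polynomials without constant term, and let $\mc R=\mc P/\mc I$. By a classical theorem of E.~Artin, the monomials $\prod x_i^{k_i}$ with $k_i\leq r-i$ form a basis of $\mc R$. So the highest non-zero homogeneous component of $\mc R$ has degree $p$.

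Consider the basis $b_i=\prod_{j<i}(t-x_j)$, $1\leq i\leq r$, of $\mc P[t]/(t^r)$ over $\mc P$, and define a nilpotent matrix $N$ by $tb_i=\sum_jN_{ij}b_j$. We have
$$
tb_i=x_ib_i+b_{i+1}\quad(i<r)\,,\qquad tb_r=x_rb_r+\Big(\prod_{j=1}^r(t-x_j)-t^r\Big)\,.
$$
Hence, modulo $\mc I$, the matrix $N$ is upper triangular with diagonal entries $x_i$. All $N_{ii}$ are non-zero, since $N_{rr}=-(x_1+\dots+x_{r-1})$.

Introduce further variables $y_i,f_i$, put $h_i=1-N_{ii}y_i$, and consider the differential domain
$$
\mc L=\mc P[y_i,h_i^{-1},f_i^{\pm1}\mid 1\leq i\leq r]\,,\qquad x_i'=y_i'=0\,,\quad f_i'=y_if_i\,.
$$
Let $A=\diag(h_i^{-1}f_i)\circ(1+N\partial)\circ\diag(f_j^{-1})$. Explicitly,
$$
A_{ii}=1+h_i^{-1}N_{ii}\partial\,,\qquad A_{ij}=h_i^{-1}N_{ij}\frac{f_i}{f_j}(\partial-y_j)\quad(i\neq j)\,.
$$
Since $N$ is constant and nilpotent, $\det(1+N\partial)=1$. Thus $c=\deto A=\prod h_i^{-1}$, $\d(A)=0$ and $\dd(A)=\tord(A)=r$.

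Let $\mc B\subset\mc L$ be the subring generated by $\mc I\mc L$, by $\mc P[y_i,h_i^{-1}]$, and by the $f_i/f_j$ with $i<j$. It is stable under $\partial$. Its image in $\mc L/\mc I\mc L=\mc R[y][f^{\pm1}]$ is the polynomial ring over $\mc R[y]$ in the variables $f_i/f_{i+1}$. Sending these variables to zero, we get a homomorphism $\pi:\mc B\to\mc R[y]$ which vanishes on $\partial\mc B$. Grade $\mc R[y]$ by $\deg x_i=1$, $\deg y_i=-1$, and let
$$
\mc A=\pi^{-1}\big(\mb Q\oplus\mc R[y]_{>0}\big)\,.
$$
This is a differential domain. It contains the coefficients of $A$, because $\pi$ kills those of the off-diagonal entries, and $\pi(h_i^{-1}N_{ii})=x_i/(1-x_iy_i)$ has degree $1$.

Write $\pi(c^{-1})=\prod(1-x_iy_i)=1+\nu$. Then $\nu^{p+1}=0$ and $\nu^p=(-\sum x_iy_i)^p\neq0$. The first relation gives $(c^{-1}-1)^{p+1}\in\mc A$, so $c$ is invertible in $\bar{\mc A}$. The two relations together show that the minimal polynomial of $\pi(c)$ over $\mb Q$ is $(t-1)^{p+1}$. Given a monic equation for $c$ over $\mc A$, apply $\pi$ and take the component of degree $0$. Since $\pi(c)$ has degree $0$, the result is a monic equation of the same degree for $\pi(c)$ over $\mb Q$. So this degree is at least $p+1$.
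\end{proof}

Theorem \ref{thm:main} proves the following statement for $r\leq2$ and for all invertible matrices. We have not been able to prove it in general.

\begin{conjecture}\label{conj}
If $\dd(A)=r$, then $\deto A$ is a root of a monic polynomial over $\mc A$ of degree $\binom r2+1$.
\end{conjecture}

\begin{example}\label{ex:char2}
The assumption $\mb Q\subset\mc A$ in Theorem \ref{thm:main}(a) cannot be dropped. Let $\mc B=\mb Z[x,y^{\pm1}]$ with $x'=1$, $y'=0$. Let $\mc I$ be the differential ideal $(2,x^2)$ of $\mc B$, and let $\mc A=\mb Z[x,y^{\pm2}]+\mc I$. In $(\mc B/\mc I)[\partial]$ the element $e=x\partial$ is idempotent, and $\partial\circ x=1-e$. With $a=(y-1)x$, the operators
$$
P=1+a\partial=ye+(1-e)\,,\qquad Q=1+\partial\circ a=e+y(1-e)
$$
are therefore invertible in this ring. By Vaserstein's identity,
$$
\begin{pmatrix}P&0\\0&Q^{-1}\end{pmatrix}=
\begin{pmatrix}1&0\\-\partial P^{-1}&1\end{pmatrix}
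\begin{pmatrix}1&a\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\\partial&1\end{pmatrix}
\begin{pmatrix}1&-P^{-1}a\\0&1\end{pmatrix}.
$$
By Whitehead's lemma, $\diag(Q^{-1},Q)$ is also a product of unitriangular matrices, hence so is $\diag(PQ^{-1},1)$. Lift the factors to unitriangular matrices over $\mc B[\partial]$, and let $M$ be the product of the lifts. Then $A=\diag(y,1)M$ is congruent to $\diag(y^2e+1-e,1)$ modulo $\mc I$. So $A$ has coefficients in $\mc A$, and $\deto A=y$. The homomorphism $\mc A\to\mb F_2(y^2)$ which kills $\mc I$ and $x$ does not extend to a homomorphism $\mc A[y]\to\mb F_2(y^2)$. Hence $y\notin\sn$.
\end{example}

\section{The ring generated by the determinants}
\label{sec:4}

In this section $\mb Q\subset\mc A$. Then $\sn$ is a differential ring, by Proposition \ref{prop:diff}. Let $\Adet\subset\mc K$ be the ring generated by the elements $\deto A$, where $A$ runs over the square matrices of all sizes with entries in $\mc A((\partial^{-1}))$. It contains $\mc A$. Differential operators alone give the same ring: for $A$ as in \eqref{eq:norm}, Lemma \ref{lem:smith} shows that $\det A$ depends only on $A$ modulo $z^{r+1}$, so we may truncate $A$ and multiply it on the right by $\partial^r$.

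\begin{theorem}\label{thm:ring}
Let $\mc J$ be the ideal of $\sn$ generated by $\partial\mc A$. Then
$$
\mc A+\partial(\sn)+\mc J\ \subset\ \Adet\ \subset\ \mc A+\sqrt{\mc J}\,.
$$
In particular, if $\partial\mc A$ generates the unit ideal of $\mc A$, then $\Adet=\sn$.
\end{theorem}

The second inclusion comes from the fact that the determinant commutes with specialization.

\begin{lemma}\label{lem:spec}
Let $\Omega$ be a differential field, and let $\varphi:\sn\to\Omega$ be a ring homomorphism whose restriction to $\mc A$ commutes with the derivations. For $A$ as in \eqref{eq:norm} we have $\d(\varphi(A))\leq-r$. Moreover $\varphi(\deto A)=\deto\varphi(A)$ if $\d(\varphi(A))=-r$, and $\varphi(\deto A)=0$ otherwise.
\end{lemma}
\begin{proof}
Let $\nu_\alpha$ be the exponents of $\varphi(A)$ given by Lemma \ref{lem:smith}. We have $T_n(\varphi(A))=\varphi(T_n(A))$, and $\varphi$ cannot raise the rank. So \eqref{eq:rank} gives $\sum\nu_\alpha\geq r$. If $\sum\nu_\alpha=r$, then $s_n(\varphi(A))=\varphi(s_n(A))$, and we apply Corollary \ref{cor:eq} and Lemma \ref{lem:unique}. If $\sum\nu_\alpha>r$, then for all $n>r$ the rank of $T_n(\varphi(A))$ is less than $n\ell-r$, so $\varphi(s_n(A))=0$. Then $\varphi(\deto A)=0$ by \eqref{eq:I} with $m=r+1$.
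\end{proof}

For the first inclusion, fix $b\in\sn$. We shall show that $b'\in\Adet$. Let $\varepsilon$ be a variable with $\varepsilon'=0$, and put $u=1+\varepsilon b'$. We work in the ring $\mc K[\partial][[\varepsilon]]$, with its two subrings
$$
\mc D=\mc K[\varepsilon,u^{-1}][\partial]\,,\qquad \mc E=\mc A[\partial][[\varepsilon]]\,.
$$
Both are stable under the derivation $\theta$ given by $\theta(a\partial^k)=ka\partial^{k-1}$, $\theta(\varepsilon)=0$, and under the adjoint map $(a\partial^k)^*=(-\partial)^k\circ a$, $\varepsilon^*=\varepsilon$. Note that $\theta(X^*)=-\theta(X)^*$. Consider the invertible element
$$
C=\sum_{k\geq0}\frac{\varepsilon^kb^k}{k!}\partial^k\,,
$$
which plays the role of the change of variable $x\mapsto x+\varepsilon b(x)$.

\begin{lemma}\label{lem:C}
We have $\theta(C)=\varepsilon bC$, $\ C\partial C^{-1}=u^{-1}\partial$, and $C^*=C^{-1}u^{-1}$.
\end{lemma}
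\begin{proof}
The identities $\theta(C)=\varepsilon bC$ and $\partial C=uC\partial$ follow from the definition. The first implies $\theta(C^*uC)=0$. So $C^*uC$ has order $0$, and it equals the result of applying it to $1$, which is
$$
\sum_{k\geq0}\frac{(-\varepsilon)^k}{k!}(b^ku)^{(k)}
=\sum_{k\geq0}\Big(\frac{(-\varepsilon)^k}{k!}(b^k)^{(k)}-\frac{(-\varepsilon)^{k+1}}{(k+1)!}(b^{k+1})^{(k+1)}\Big)=1\,.
$$
This is the third identity.
\end{proof}

\begin{lemma}\label{lem:QR}
There are $Q_1,\dots,Q_\ell,R_1,\dots,R_\ell\in\mc D$ such that all $Q_jC$ and $C^{-1}R_j$ lie in $\mc E$, and $\gamma=\sum_jR_jQ_j$ is an element of $\mc K[\varepsilon,u^{-1}]$ congruent to $1$ modulo $\varepsilon$.
\end{lemma}
\begin{proof}
Let $\mc F=\mc E\cap\mc DC$ and $\mc G=\mc E\cap C^{-1}\mc D$. By Lemma \ref{lem:C}, these $\mb Q$-vector spaces are stable under $\theta$, and we have $\mc F\partial\subset\mc F$ and $\mc F^*\subset\mc G$.

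By Proposition \ref{prop:exp} there is a polynomial $P(t)=\sum p_it^i\in\mc K[t]$ with $p_0=1$ and $e^{bt}P(t)=\sum a_kt^k\in\mc A[[t]]$. Then
$$
F=\sum_k\varepsilon^ka_k\partial^k=\sum_i\varepsilon^ip_iC\partial^i=\Big(\sum_i\varepsilon^ip_i(u^{-1}\partial)^i\Big)C
$$
lies in $\mc F$. Put $Y=F^*F\in C^{-1}\mc DC$.

For $X\in\mc D$ we have
$$
\theta(C^{-1}XC)=C^{-1}\tilde\theta(X)C\,,\qquad\text{where }\ \tilde\theta(X)=\theta(X)+\varepsilon[X,b]\,.
$$
The map $\tilde\theta$ kills the operators of order $0$. If $X$ has order $k\geq1$ and leading coefficient $a$, then $\tilde\theta(X)$ has order $k-1$ and leading coefficient $kau\neq0$. Hence $\theta^k(Y)=0$ for large $k$, and the sum
$$
Y_0=\sum_{k\geq0}\frac{(-1)^k}{k!}\theta^k(Y)\partial^k
$$
is finite. It satisfies $\theta(Y_0)=0$ and $Y_0\equiv1$ modulo $\varepsilon$. By the Leibniz rule, $Y_0=\sum_{j=1}^\ell G_jF_j$ with $G_j=C^{-1}R_j\in\mc G$ and $F_j=Q_jC\in\mc F$. The operator $\gamma=\sum R_jQ_j=CY_0C^{-1}$ lies in $\mc D$ and is killed by $\tilde\theta$, so it has order $0$.
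\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
Let $A$ be as in \eqref{eq:norm}. Let $\sigma\in\mc A$ be the coefficient of $z^r$ in the ordinary determinant of $A$, computed as if $z$ commuted with $\mc A$. Let $\mathfrak p\supset\mc J$ be a prime ideal of $\sn$. Apply Lemma \ref{lem:spec} to the field of fractions of $\sn/\mathfrak p$ with the zero derivation. Over this field the Dieudonn\'e determinant is the leading term of the ordinary one. So in both cases of the lemma $\deto A-\sigma\in\mathfrak p$. Hence $\deto A\in\mc A+\sqrt{\mc J}$, and this set is a ring.

Now let $b\in\sn$. With the notation of Lemma \ref{lem:QR}, define $\ell\times\ell$ matrices $A_1,A_2$ by
$$
(A_m)_{ij}=\delta_{ij}+Q_i(u^{-1}\partial)^mR_j=\delta_{ij}+(Q_iC)\,\partial^m\,(C^{-1}R_j)\,.
$$
Their entries lie in $\mc D\cap\mc E$. They are thus differential operators with coefficients in $\mc K[\varepsilon,u^{-1}]\cap\mc A[[\varepsilon]]$.

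Since $b'\in\sn$, it is a root of a monic polynomial $f$ over $\mc A$. The polynomial $v=(-\varepsilon)^{\deg f}f(-1/\varepsilon)\in1+\varepsilon\mc A[\varepsilon]$ is divisible by $u$ in $\mc K[\varepsilon]$. So, for $N$ large, the coefficients of $v^NA_m$ lie in $\mc K[\varepsilon]\cap\mc A[[\varepsilon]]=\mc A[\varepsilon]$, and
$$
d_m=v^{N\ell}u^{-m}\gamma\in\mc K[\varepsilon]\,,\qquad m=1,2\,.
$$
Specialize $\varepsilon$ to a rational number $\varepsilon_0$ at which $v$ and $\gamma$ do not vanish. Then $v^NA_m$ becomes a matrix over $\mc A[\partial]$. By \eqref{eq:sylv}, the determinant of $A_m$ is that of the scalar operator $1+(u^{-1}\partial)^m\circ\gamma$, whose leading coefficient is $u^{-m}\gamma$. Hence $d_m(\varepsilon_0)\in\Adet$.

This holds for infinitely many $\varepsilon_0$, and $\Adet$ is a vector space over $\mb Q$. By interpolation, all coefficients of $d_1$ and $d_2$ lie in $\Adet$. Now $d_1-d_2=\varepsilon b'd_2$ and $d_2(0)=1$, so the coefficient of $\varepsilon$ in $d_1-d_2$ is $b'$. We have proved that $\partial(\sn)\subset\Adet$. Finally, $\mc J$ is additively generated by the elements $a'b=(ab)'-ab'$ with $a\in\mc A$ and $b\in\sn$. So $\mc J\subset\Adet$.
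\end{proof}

Some assumption is needed for the equality $\Adet=\sn$, since $\Adet=\mc A$ when the derivation is zero. It disappears once the independent variable is adjoined.

\begin{corollary}
Let $\mc A\supset\mb Q$ be any differential domain, and extend its derivation to $\mc A[x]$ by $x'=1$. Then $\mc A$ is seminormal if and only if $\deto A\in\mc A[x]$ for every square matrix differential operator $A$ with coefficients in $\mc A[x]$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:ring}, the second condition says that $\mc A[x]$ is seminormal. If it is, then so is $\mc A=\mc K\cap\mc A[x]$. If $\mc A$ is seminormal, then so is $\mc A[[x]]$ (see the Appendix), hence so is $\mc A[x]=\mc K[x]\cap\mc A[[x]]$.
\end{proof}

\appendix
\section{Subintegral extensions}

An integral extension $\mc A\subset\mc B$ is \emph{weakly subintegral} if it induces a bijection on prime ideals and purely inseparable extensions of the residue fields. Equivalently, every homomorphism from $\mc A$ to a field has at most one extension to $\mc B$. It is \emph{subintegral} if moreover the residue field extensions are trivial, that is, if every such homomorphism has exactly one extension. The largest weakly subintegral (resp.\ subintegral) extension of a domain $\mc A$ inside its field of fractions $\mc K$ is its \emph{weak normalization} (resp.\ its \emph{seminormalization} $\sn$). The two coincide if $\mb Q\subset\mc A$.

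The ring $\sn$ is also the smallest ring $\mc B$ with $\mc A\subset\mc B\subset\mc K$ such that
\begin{equation}\label{eq:23}
b\in\mc K\,,\ \ b^2,b^3\in\mc B\quad\Longrightarrow\quad b\in\mc B\,,
\end{equation}
and $\mc A$ is called \emph{seminormal} if $\sn=\mc A$. For these facts see \cite{Swa80} and the survey \cite{Vit09}. We also use the theorem of Brewer and Nichols \cite{BN83} (see also \cite{DR95}) that the ring of formal power series over a seminormal domain is seminormal.

The next two propositions are used in Section \ref{sec:4}. The first is a form of the criterion of Reid, Roberts and Singh.

\begin{proposition}\label{prop:exp}
Let $\mb Q\subset\mc A$ and $b\in\sn$. There is $P\in\mc K[t]$ with $P(0)=1$ and $e^{bt}P(t)\in\mc A[[t]]$.
\end{proposition}
\begin{proof}
Apply \cite[Thm.~6.11]{RRS96}, in the form stated in \cite[Sec.~2]{GV07}, to $-b$. It gives $q\geq0$ and $a_0=1,a_1,\dots,a_{2q+1}\in\mc A$ such that
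$$
\sum_{i=0}^n\binom nia_i(-b)^{n-i}=0\qquad\text{for } q+1\leq n\leq2q+1\,.
$$
So $e^{-bt}\sum a_it^i/i!$ is congruent modulo $t^{2q+2}$ to a polynomial $P$ of degree at most $q$ with $P(0)=1$. Write $g(t)=e^{bt}P(t)=\sum g_kt^k$. Then $g_k\in\mc A$ for $k\leq2q+1$. The series $g(-t)\frac{dg}{dt}(t)$ is a polynomial of degree at most $2q$. For $k\geq2q+2$, the vanishing of its coefficient of $t^{k-1}$ expresses $kg_k$ as a polynomial in $g_1,\dots,g_{k-1}$ with integer coefficients. By induction all $g_k$ lie in $\mc A$.
\end{proof}

\begin{proposition}\label{prop:diff}
If $\mc A\supset\mb Q$ is a differential domain, then $\partial(\sn)\subset\sn$.
\end{proposition}
\begin{proof}
Let $\mc B$ be the preimage of $(\sn)[[t]]$ under the ring homomorphism $\mc K\to\mc K[[t]]$, $b\mapsto\sum b^{(k)}t^k/k!$. It contains $\mc A$, and it satisfies \eqref{eq:23} because $(\sn)[[t]]$ is seminormal. Hence $\sn\subset\mc B$.
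\end{proof}

\end{document}
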